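\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}
\def\b{\beta}
\def\Ga{\Gamma}
\def\ep{\varepsilon}
\newcommand\A{\mathrm{A}}
\newcommand\Aut{\mathbf{Aut}}
\newcommand\Out{\mathbf{Out}}
\newcommand\Cay{\mathbf{Cay}}
\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\PSL{\mathrm{L}}
\newcommand\PSU{\mathrm{U}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\FF{\mathbb{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cB{\mathcal{B}}

\newtheorem{myth}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]

\begin{document}

\title[Cayley graphs of simple groups]{Almost all Cayley graphs of given valency\\ on a simple group are normal}
\author{Claude}
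\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley graph $\Ga$ of a group $T$ is normal if $T\unlhd\Aut(\Ga)$, and is a
graphical regular representation if $T=\Aut(\Ga)$. Fix an integer $d\ge 3$.
We prove that, as $T$ runs over the finite nonabelian simple groups and
$|T|\to\infty$, almost all Cayley graphs of $T$ of valency $d$ are normal.
Moreover, almost all of them are graphical regular representations, except when
$d=3$ and $T=\PSL_3(q)$ or $\PSU_3(q)$, where the proportion is asymptotically
$1/4$ or $1/2$. The proof rests on a description of the non-normal Cayley graphs of
large simple groups which assumes nothing about the local action.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, graphs are finite and undirected, without loops or multiple edges,
and a simple group means a finite nonabelian simple group.

Let $T$ be a group and $S=S^{-1}\subseteq T\setminus\{1\}$. The Cayley graph
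$\Ga=\Cay(T,S)$ has vertex set $T$ and edges $\{t,st\}$ for $t\in T$ and $s\in S$.
It has valency $|S|$, and is connected exactly when $S$ generates $T$. Right
multiplication makes $T$ a regular subgroup of $\Aut(\Ga)$. Its normalizer is
$T{:}\Aut(T,S)$, where $\Aut(T,S)$ is the stabilizer of $S$ in $\Aut(T)$, see
\cite{Godsil}. The graph $\Ga$ is \emph{normal} if $T\unlhd\Aut(\Ga)$, and is a
\emph{graphical regular representation}, or GRR, if $\Aut(\Ga)=T$.

The study of normality is guided by the expectation, stated by Babai and Godsil
\cite{BG} for GRRs and by Xu \cite{Xu} for normal graphs, that a typical Cayley
graph has only the obvious automorphisms. When $S$ ranges over all inverse-closed
subsets, this is a theorem of Xia and Zheng \cite{XZ}, which followed the work
of Morris and Spiga \cite{MS} on digraphs. These results concern graphs of valency
about $|T|/2$, and give no information when the valency is fixed.

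For fixed valency the main examples are the simple groups. Fang, Praeger and Wang
\cite{FPW} gave a general description of the possibilities for $\Aut(\Ga)$, and
later work has followed two lines. One assumes that $\Ga$ is symmetric with a
primitive local action, so that known cases of the Weiss Conjecture control the
vertex-stabilizer. It includes the finiteness theorem of Fang, Ma and Wang
\cite{FMW}, the list of possible exceptions for prime valency obtained by Li and Lu
\cite{LL}, and the recent papers \cite{DLY,ZFYW}. The other treats cubic graphs, or
connection sets built from elements of a suitably chosen order, see
\cite{FLWX,Spiga,Xia,XZZ}. Neither line reaches a typical Cayley graph of
valency $d\ge4$, for which there is no bound on the vertex-stabilizer to start from.

In this paper we determine the automorphism group of a typical Cayley graph of
a simple group, for every fixed valency. Our starting point is the following
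counterpart of \cite[Theorems 1 and 2]{LL} for graphs which need not be symmetric.
It is proved in Section \ref{sct=general}.

\begin{myth}\label{mainth-1}
For each $d\ge3$ there is a constant $c(d)$ with the following property. Let $T$ be
a simple group with $|T|>c(d)$, and let $\Ga=\Cay(T,S)$ be connected, of valency
$d$, and not normal. Then one of the following holds.
\begin{itemize}
\item[(1)] There are distinct $s,s'\in S$ such that $s's^{-1}$ has order at most $c(d)$.
\item[(2)] $T=\A_{m-1}$ and $T<\A_m\le\Aut(\Ga)$.
\item[(3)] $T$ is a classical group in characteristic $p$, and $\Aut(\Ga)$ has a
semiregular $p$-subgroup which is normalized but not centralized by $T$. In this
case $|T|$ is bounded in terms of $d$ and the rank of $T$.
\end{itemize}
\end{myth}

In case (1) the graph has a cycle of length at most $2c(d)$. Thus, among the
sufficiently large simple groups of Lie type of any given rank, every connected
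Cayley graph of valency $d$ and girth greater than $2c(d)$ is normal.

Most of the paper is spent on showing that the three cases of Theorem
\ref{mainth-1} are rare. We fix the number of involutions in $S$, and work under
the following assumptions.

\begin{hypothesis}\label{hypo}
$T$ is a simple group, $k$ and $l$ are fixed with $d=2k+l\ge3$, and
$S=\{x_1^{\pm1},\ldots,x_k^{\pm1},a_1,\ldots,a_l\}$, where
\begin{itemize}
\item[(I)] each $x_i$ is a uniformly random element of $T$;
\item[(II)] each $a_j$ is a uniformly random involution of $T$;
\item[(III)] these $k+l$ elements, called the \emph{generators}, are independent.
\end{itemize}
\end{hypothesis}

We call $(k,l)$ the \emph{type} of $S$, and say that an event holds \emph{almost
surely} if its probability tends to $1$ as $|T|\to\infty$. Section
\ref{sct=limit} deals with $\Aut(T,S)$ and with case (1). Case (2) is treated in
Section \ref{sct=alt}, and the classical groups of large dimension in Section
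\ref{sct=classical}. Our main result is then proved in Section \ref{sct=final}.

\begin{myth}\label{mainth-2}
Fix $d\ge3$. Let $T$ be a simple group, and let $S$ be chosen uniformly among the
inverse-closed $d$-subsets of $T\setminus\{1\}$. Put $\Ga=\Cay(T,S)$.
\begin{itemize}
\item[(1)] Almost surely $\Ga$ is connected and normal. This remains true if the
type of $S$ is prescribed.
\item[(2)] Almost surely $\Aut(\Ga)=T$, unless $d=3$ and $T=\PSL_3(q)$ or $\PSU_3(q)$.
\item[(3)] If $d=3$ and $T=\PSL_3(q)$ or $\PSU_3(q)$, then $\Aut(\Ga)=T$ with
probability $\delta/(\delta+3)+o(1)$, where $\delta=(3,q-1)$ or $(3,q+1)$ respectively.
\end{itemize}
\end{myth}

\begin{corollary}\label{cor}
Fix $d\ge3$. All but finitely many simple groups have a GRR of valency $d$.
Moreover, let $N$ be the number of inverse-closed $d$-subsets of $T\setminus\{1\}$.
Outside the exceptions in Theorem {\rm\ref{mainth-2}(2)}, a simple group $T$ has
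$(1+o(1))N/|\Aut(T)|$ connected Cayley graphs of valency $d$ up to isomorphism, and
almost all of them are GRRs.
\end{corollary}

The case $d=3$ of these questions is the subject of conjectures of Spiga
\cite{Spiga}, and the existence of cubic GRRs is treated in \cite{Spiga,Xia,XZZ}.

The main obstacle is case (3) of Theorem \ref{mainth-1}. It produces a unipotent
subgroup $P$ of $T$ with $PS=SP$, and there are far too many unipotent subgroups
for a union bound. We keep only a vector and a functional fixed by $P$, for which
there are $q^{2n}$ choices in dimension $n$ over $\FF_q$. Their images under words
of length $O(\log n)$ in $S$ must satisfy about $n^{4/3}$ scalar equations, and we
show that these equations are sufficiently independent.

Some of our tools come from earlier work. Minimal overgroups of a regular group
are used in \cite{MS}, and the cases of Theorem \ref{mainth-1} should be compared
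with \cite[Theorem 1.1]{FPW}. The use of the product theorem in Lemma \ref{stab}
is taken from \cite{PPSS}. Trajectories of vectors under random classical matrices
are studied in \cite{EJ}, and Lemma \ref{expand} is a version of the usual counting
argument for dimension expanders. Our proofs depend on the classification of
finite simple groups.

\section{Preliminaries}

From now on $d\ge3$ is fixed. \emph{Bounded} means bounded in terms of $d$, and $T$
is \emph{large} if $|T|$ exceeds a suitable function of $d$. An integer is
\emph{smooth} if it has no prime divisor greater than $d$. The rank of $\A_n$ is
taken to be $n$. We write $\PSL_n^\pm(q)$ for $\PSL_n(q)$ and $\PSU_n(q)$.

\subsection{Stabilizers}

\begin{lemma}\label{stab}
Let $\Ga$ be a connected graph of valency at most $d$, let $X\le\Aut(\Ga)$ be
vertex-transitive, and let $\a$ be a vertex.
\begin{itemize}
\item[(1)] $|X_\a|$ is smooth.
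\item[(2)] If $K\unlhd X$ and $K_\a$ fixes every neighbor of $\a$, then $K_\a=1$.
\item[(3)] If $X$ is simple of Lie type, then $|X_\a|$ is bounded in terms of $d$
and the rank of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate from connectedness. For (3), let $B$ consist of
the elements of $X$ which move $\a$ by distance at most $1$. Then $B$ generates
$X$, contains $X_\a$, and satisfies $|B^3|\le(d+1)^3|X_\a|$. By the product theorem
\cite{BGT,PS}, either $B^3=X$ or $|B^3|\ge|B|^{1+\ep}$, where $\ep>0$ depends only
on the rank. In the first case $\Ga$ has at most $(d+1)^3$ vertices, and in the
second $|X_\a|^\ep\le(d+1)^3$.
\end{proof}

\subsection{Simple groups and factorizations}

The next lemma follows from the orders of the simple groups, \cite[Theorem 5.2A]{DM}
and \cite[Theorem 5.2.2, Proposition 5.3.7, Theorem 5.3.9]{KL}.

\begin{lemma}\label{facts}
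Let $T$ be a large simple group.
\begin{itemize}
\item[(1)] $|T|$ is not smooth.
\item[(2)] If $H<T$ and $|T:H|\le2\log_2|T|$, then $(T,H)=(\A_n,\A_{n-1})$.
\item[(3)] A nontrivial irreducible $\FF_pT$-module has dimension at least $n-2$ if
$T=\A_n$, and greater than $\log_2|T|$ if $T$ is of Lie type in characteristic
different from $p$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{factor}
Let $T<X$ be large simple groups, both vertex-transitive on a connected graph of
valency at most $d$ with more than one vertex. Then $X=\A_m$ and $T=\A_{m-1}$.
\end{lemma}
\begin{proof}
We have $X=TX_\a$, so $|X:T|$ divides $|X_\a|$ and is smooth. This index is large,
since $X$ acts faithfully on the cosets of $T$. By Lemma \ref{stab}(3), $X$ is
alternating, or classical of large dimension $n$.

Suppose that $X$ is classical over $\FF_q$. The factorization $X=TX_\a$ extends to
a maximal factorization, and for large $n$ these are listed in
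\cite[Theorem A, Table 1]{LPS}. In every line of that table, the index of each
factor is divisible by a primitive prime divisor of $q^i-1$ for some $i\ge n/2-1$.
Such a prime exceeds $i$, so $|X:T|$ is not smooth, a contradiction.

Thus $X=\A_m$. By \cite[Theorem D]{LPS}, one of the two factors has a normal subgroup
$\A_{m-i}$ with $1\le i\le5$. Since $|X_\a|$ is smooth, $T=\A_{m-i}$. By St{\o}rmer's
theorem \cite{Stormer}, $m(m-1)$ is smooth for only finitely many $m$. Hence $i=1$.
\end{proof}

\subsection{Involutions}

For a group $H$, let $I(H)$ be the number of its involutions and $\kappa(H)$ the
number of its conjugacy classes. The next two lemmas collect standard facts. The
classes and centralizers of involutions are given in \cite{AS} and
\cite[Chapter 4]{GLS}. For the estimates, see \cite{LS96a,LS96b},
\cite[Proposition 1.3]{LLS} and \cite{FG}.

\begin{lemma}\label{inv-large}
Let $T$ be simple, with rank tending to infinity.
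\begin{itemize}
\item[(1)] Both $I(T)$ and $I(\Aut(T))$ are $|T|^{1/2+o(1)}$, both $|\Out(T)|$ and
$\kappa(T)$ are $|T|^{o(1)}$, and $\Aut(T)$ has at most $|T|^{2/3+o(1)}$ elements of
order $3$. If $T=\A_n$ then $I(T)^2\ge e^{\sqrt n}|T|$.
\item[(2)] The centralizer of every involution of $T$ has a simple section of order
at least $|T|^\gamma$ whose rank tends to infinity. Here $\gamma>0$ is absolute.
\item[(3)] If $T$ is classical of dimension $n$ and $\eta>0$ is fixed, then for almost
all involutions of $T$, every eigenspace on the natural module has dimension at most
$(1/2+\eta)n$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{inv-bounded}
Let $T$ be simple of Lie type over $\FF_q$, of fixed rank, with $q\to\infty$.
\begin{itemize}
\item[(1)] $|\Out(T)|=O(\log q)$. For fixed $m$, the elements of order at most $m$ in
$T$ lie in $O(1)$ classes, and the involutions of $\Aut(T)$ lie in $O(1)$ $T$-classes.
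\item[(2)] If $T=\PSL_n^\pm(q)$ with $n$ odd, then $I(T)^2\asymp|T|$. In all other
cases $|T|/I(T)^2=O(1/q)$.
\end{itemize}
\end{lemma}

For part (2), note that $I(T)\asymp q^e$, where $e=\lfloor n^2/2\rfloor$ for
$\PSL_n^\pm(q)$, $e=m(m+1)$ for $\mathrm{PSp}_{2m}(q)$, and $e\ge n^2/4-1$ for the
orthogonal groups of dimension $n\ge7$. For ${}^2\mathrm B_2$, ${}^2\mathrm G_2$,
$\mathrm G_2$, ${}^2\mathrm F_4$, ${}^3\mathrm D_4$, $\mathrm F_4$, $\mathrm E_6^\pm$,
$\mathrm E_7$, $\mathrm E_8$ the values of $e$ are $3,4,8,14,16,28,40,70,128$.

The Frobenius--Schur count gives $I(H)\le(\kappa(H)|H|)^{1/2}$, and $\kappa(H)/|H|$
does not decrease on passing to a section \cite{Gallagher}. Hence
\begin{equation}\label{cp}
I(H)/|H|\le(\kappa(L)/|L|)^{1/2}\quad\text{for every section $L$ of $H$.}
\end{equation}

\begin{lemma}\label{gen}
Assume Hypothesis {\rm\ref{hypo}}. Almost surely $S$ generates $T$ and has $d$
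elements. For fixed $m$, a uniformly random element of $T$ almost surely has order
greater than $m$.
\end{lemma}
\begin{proof}
Two random elements almost surely generate $T$ \cite{Dixon,KLu,LS95}. So do a random
element and a random involution, and so do three random involutions
\cite{LS96a,LS96b}. The last assertion is a special case of \cite{DPSS}, and it
implies that $|S|=d$ almost surely.
\end{proof}

\section{The proof of Theorem \ref{mainth-1}}\label{sct=general}

In this section $T$ is a large simple group, and $\Ga=\Cay(T,S)$ is connected, of
valency $d$, and not normal. Choose $X$ minimal subject to $T\le X\le\Aut(\Ga)$ and
$T$ not being normal in $X$. Let $K$ be a maximal normal subgroup of $X$.

\begin{lemma}\label{minimal}
No proper normal subgroup of $X$ contains $T$, and $K$ is intransitive of smooth
order. If $X\ne KT$, then case {\rm(2)} of Theorem {\rm\ref{mainth-1}} holds.
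\end{lemma}
\begin{proof}
Suppose that $T\le Y\lhd X$ with $Y\ne X$. Then $T\unlhd Y$ by minimality, so $T$ is a
component of $X$. For a conjugate $T^x\ne T$, the group $T\times T^x$ has a
vertex-stabilizer of order $|T|$. This contradicts Lemmas \ref{stab}(1) and
\ref{facts}(1). It follows that $T$ embeds in every simple quotient of $X$, so $X$ is
perfect and $K\cap T=1$. Thus $|K|$ is the order of a vertex-stabilizer in $KT$. It is
therefore smooth, and $K$ is intransitive.

Let $X\ne KT$. By minimality $KT=K\times T$, so the normal subgroup $\C_X(K)$
contains $T$ and equals $X$. The simple groups $KT/K<X/K$ act transitively on the
quotient graph whose vertices are the $K$-orbits. By Lemma \ref{factor},
$X/K=\A_m$ and $T=\A_{m-1}$. If $K\ne1$ then $X=2.\A_m$, in which the preimage of
$\A_{m-1}$ does not split. Hence $K=1$.
\end{proof}

We assume from now on that $X=KT$. Then $T$ does not centralize $K$ but, by minimality,
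it centralizes every proper $T$-invariant subgroup of $K$. Let $K/M$ be a chief factor
of $X$. Then $\C_X(M)\ge T$, so $M\le\Z(X)$. A vertex-stabilizer in $M\times T$ has order
$|M|$ and lies in $\Aut(T,S)$, whence $|M|\le d!$. Since $T$ is perfect, the three
subgroups lemma shows that $T$ does not centralize $K/M$.

\begin{lemma}\label{block}
Let $\b$ be a vertex, and let $W\le X$ be normalized by $X_\b$. If $\b^W$ has bounded
size and contains two distinct vertices with a common neighbor, then case {\rm(1)}
of Theorem {\rm\ref{mainth-1}} holds.
\end{lemma}
\begin{proof}
The set $\b^W=\b^{X_\b W}$ is a block for $X$, and hence a right coset of a subgroup
of $T$ of bounded order. If it contains $st$ and $s't$, then this subgroup contains
$s's^{-1}$.
\end{proof}

\begin{lemma}\label{semiregular}
Either case {\rm(1)} of Theorem {\rm\ref{mainth-1}} holds, or $K$ is a semiregular
$p$-group for some prime $p$.
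\end{lemma}
\begin{proof}
{\bf Case 1}. Let $K/M$ be an abelian $p$-group. Then $K$ is nilpotent. Its Sylow
$p$-subgroup is $T$-invariant and not centralized by $T$, so $K$ is a $p$-group.
Suppose that $K$ is not semiregular. By Lemma \ref{stab}(2), there is an edge $\{\a,\b\}$
such that $K_\a$ moves $\b$. Let $W$ be generated by $M$, $K_\b$ and the groups
$K_{\b'}$ with $\b'$ adjacent to $\b$. Then $X_\b$ normalizes $W$. As $K/M$ is abelian
and $|K_{\b'}:K_{\b'}\cap K_\b|\le d$, we have $|\b^W|\le d^d|M|$. Since $K_\a\le W$,
Lemma \ref{block} applies.

{\bf Case 2}. Let $K/M$ be nonabelian. Then $K'$ is a central product of quasisimple
groups $L_1,\ldots,L_r$, which are permuted transitively by $T$. Their orders are
smooth, and so bounded by Lemma \ref{facts}(1).

We claim that $r>2\log_2|T|$. Otherwise, by Lemma \ref{facts}(2), the normalizer of $L_1$
in $T$ is $T$, or is $\A_{r-1}$ in $T=\A_r$. Being large and simple, it centralizes
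$L_1$. The first possibility is absurd. In the second, the $T$-conjugates of a
non-central element of $L_1$ generate an abelian $T$-invariant subgroup of $K$ which
is not centralized by $T$. This contradiction proves the claim.

Let $\Delta$ be a $K'$-orbit, and suppose that every $L_i$ acts nontrivially on
$\Delta$. Choose $J$ minimal such that $\prod_{j\in J}L_j$ is transitive on $\Delta$.
Adding these factors one at a time at least doubles the orbit length at each step, so
$2^{|J|}\le|\Delta|$. The other factors centralize a transitive group, so together they
induce a semiregular group, and $2^{r-|J|}\le|\Delta|$. This contradicts the claim.

Thus some $L_i$ fixes a vertex, and there is an edge $\{\a,\b\}$ such that $L_i$ fixes
$\a$ and moves $\b$. Let $W$ be the product of those $L_j$ which move $\b$ and fix some
neighbor of $\b$. The factors $L_j$ which fix a given neighbor induce commuting
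nontrivial perfect groups on its $d$ neighbors. So $W$ has boundedly many factors, and
hence bounded order. Since $X_\b$ normalizes $W$ and $L_i\le W$, Lemma \ref{block}
applies.
\end{proof}

The next lemma will be used again in Section \ref{sct=final}.

\begin{lemma}\label{permutable}
Let $K\ne1$ be any semiregular $p$-subgroup of $\Aut(\Ga)$ normalized by $T$. Then $T$
has a subgroup $P$ of order $|K|$ with $PS=SP$. Moreover, there are $g\in P$ and a
permutation $\sigma\ne1$ of $S$ such that $Psg=Ps^\sigma$ for all $s\in S$.
\end{lemma}
\begin{proof}
The $K$-orbits are blocks for $T$, so they are the right cosets of a subgroup $P$ of
order $|K|$. The set of neighbors of the vertices in $P$ is $SP$. It is also the
union of the $K$-orbits which meet $S$, that is, $PS$. By Lemma \ref{stab}(2), some
$x\in KT$ fixes the vertex $1$ and induces a permutation $\sigma\ne1$ of $S$. Write
$x\in Kg$ with $g\in T$. Then $x$ and $g$ act in the same way on the $K$-orbits, so
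$Pg=P$ and $Psg=Ps^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth-1}]
By Lemmas \ref{minimal} and \ref{semiregular}, we may assume that $K$ is a semiregular
$p$-group and that $K/M$ is a nontrivial irreducible $\FF_pT$-module. Let $P$ be as in
Lemma \ref{permutable}. Then $|K/M|\le|P|\le|T|$, and $P$ is a vertex-stabilizer for
$T$ on the quotient graph.

Let $T$ be of Lie type. By Lemma \ref{facts}(3), its characteristic is $p$. By Lemma
\ref{stab}(3), $|P|$ is bounded in terms of $d$ and the rank. Since $T$ acts faithfully
on $K/M$, so is $|T|$. As $T$ is large, it is classical, and case (3) holds.

It remains to exclude $T=\A_n$. Here $p^{n-2}\le|P|$ by Lemma \ref{facts}(3). Hence
$p=2$, $n$ is a power of $2$, and $P$ is a Sylow $2$-subgroup. So $P$ is transitive on
the $n$ points and preserves a partition $\cM$ into pairs. The subgroup $B$ fixing every
pair has order $2^{n/2-1}$. Let $s\in S$. Since $PsP\subseteq PS$, the group
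$P\cap sPs^{-1}$ has index at most $d$ in $P$. Let $B_0$ be the intersection of $B$ with
the core of this group in $P$. Then $B_0\unlhd P$, $B_0^s\le P$ and
$|B_0|\ge2^{n/2-1}/d!$.

The orbits of $B_0$ are the pairs in $\cM$. Call two orbits \emph{linked} if each element
of the group moves both or neither. If two orbits of $B_0$ were linked then, by the
transitivity of $P$, every orbit would be linked to another, giving $|B_0|\le2^{n/4}$.
So no two orbits of $B_0$ are linked, and the same holds for $B_0^s$. But $B_0^s$
preserves $\cM$. So if one of its orbits $\{i,j\}$ is not in $\cM$, then the
$\cM$-partners of $i$ and $j$ form a second orbit linked to it. Therefore $\cM^s=\cM$ for
every $s\in S$, which is impossible since $S$ generates $\A_n$.
\end{proof}

\section{Some limitations on the connection sets}\label{sct=limit}

In this section $I=I(T)$. When the rank is fixed, the implied constants may depend on it.

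\begin{lemma}\label{class}
Let $T$ be of Lie type over $\FF_q$, of fixed rank, and let $a$ be a uniformly random
involution. For $y\in T$, let $\mu(y)$ be the maximum of $\Pr(ay\in\cK)$ over the
conjugacy classes $\cK$ of $T$.
\begin{itemize}
\item[(1)] If $T=\PSL_n^\pm(q)$ with $n$ odd, then $\mu(y)=O(q^{-1/2})$ for all $y\ne1$.
\item[(2)] For every $T$, the average of $\mu$ over the involutions of $T$ is $O(q^{-1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Fix an involution $a_0$, and lift $a_0$ and $y$ to $G=\SL_n(q)$ or $\SU_n(q)$. If
$a_0^gy$ maps into $\cK$, then $\mathrm{tr}(a_0^gy)$ takes one of at most $n$ values. As
$g$ runs over the algebraic group $\SL_n$, the matrices $a_0^g-a_0$ span a non-scalar
invariant subspace of $\mathfrak{sl}_n$, and hence all of $\mathfrak{sl}_n$. Since $y$ is
not scalar, $\mathrm{tr}(a_0^gy)$ is a nonconstant polynomial in $g$ of degree $O(1)$. By
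the Lang--Weil estimates \cite{LW}, each of its level sets contains a proportion
$O(q^{-1/2})$ of $G$.

(2) If $a$ and $b$ are involutions with $ab=g$, then $a$ inverts $g$, and so lies in a
fixed coset of $\C_T(g)$. Hence, in any group $T$,
\begin{equation}\label{pairs}
\text{at most $|T|$ pairs of involutions $(a,b)$ have $ab\in\cK$.}
\end{equation}
Thus $\mu(b)\le|T|/(I|b^T|)$. The average of $\mu$ is then $O(|T|/I^2)$, and (2) follows
from (1) and Lemma \ref{inv-bounded}.
\end{proof}

\begin{lemma}\label{order}
Let $T$ be alternating, or of Lie type of fixed rank. For fixed $m$, the product of two
independent random involutions of $T$ almost surely has order greater than $m$.
\end{lemma}
\begin{proof}
For groups of Lie type, use Lemmas \ref{class}(2) and \ref{inv-bounded}(1). In $\A_n$ the
elements of order at most $m$ form at most $2(n+1)^m$ classes. By \eqref{pairs} and
Lemma \ref{inv-large}(1), each class has probability at most $e^{-\sqrt n}$.
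\end{proof}

We turn to $\Aut(T,S)$. By Lemma \ref{gen}, we may assume that this group acts faithfully
on $S$. It permutes the generators up to inversion, in one of boundedly many ways, and we
treat each way separately.

\begin{lemma}\label{aut-large}
Assume Hypothesis {\rm\ref{hypo}}, and let the rank of $T$ tend to infinity. Then almost
surely $\Aut(T,S)=1$.
\end{lemma}
\begin{proof}
We use Lemma \ref{inv-large} to bound the expected number of $\varphi\in\Aut(T,S)$ of prime
order $r$. If $r$ is odd, then $\varphi$ permutes $r$ generators cyclically. For a given
$\varphi$ this has probability $O(I^{1-r})$. There are at most $|T|^{2/3+o(1)}$ choices for
$\varphi$ when $r=3$, and at most $|T|^{1+o(1)}$ when $r\ge5$. So the total is $o(1)$.

Let $r=2$, so that there are $|T|^{1/2+o(1)}$ choices for $\varphi$. If $\varphi$ maps some
$x_i$ to $x_j^{\pm1}$ with $j\ne i$, which has probability $O(1/|T|)$, we are done.
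Otherwise $\varphi$ interchanges two of the $a_j$, or inverts some $x_i$. Since
$x^\varphi=x^{-1}$ means $(\varphi x)^2=1$, either event has probability at most
$|T|^{-1/2+o(1)}$. As $d\ge3$, there is a further generator $y$. If $\varphi$ moves $y$, we
gain a second such factor and are done.

Suppose that $\varphi$ fixes $y$, and put $C=\C_{\Aut(T)}(y)$. It suffices to show that the
expectation of $I(C)$ is at most $|T|^{1/2-\gamma/2+o(1)}$. The sum of $|C|$ over all
$y\in T$ is at most $|\Aut(T)|\kappa(T)=|T|^{1+o(1)}$. So the expectation of $|C|$ is
$|T|^{o(1)}$ if $y$ is one of the $x_i$, and at most $|T|^{1/2+o(1)}$ if $y$ is one of the
$a_j$. In the latter case $I(C)/|C|\le|T|^{-\gamma/2+o(1)}$, by \eqref{cp} and Lemma
\ref{inv-large}(1),(2).
\end{proof}

\begin{lemma}\label{aut-bounded}
Assume Hypothesis {\rm\ref{hypo}}, with $T$ of Lie type of fixed rank. Then almost surely
$\Aut(T,S)=1$ in each of the following cases:
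\begin{itemize}
\item[(1)] $k=0$;
\item[(2)] $T=\PSL_n^\pm(q)$ with $n$ odd, and $(n,k,l)\ne(3,1,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $1\ne\varphi\in\Aut(T,S)$. Suppose that $\varphi$ moves an involution $a\in S$. As $d\ge3$,
there is $y\in S$ with $y\ne a$ and $y^\varphi\ne a$. Then $ay$ is $\Aut(T)$-conjugate to the
product $a^\varphi y^\varphi$ of two members of $S\setminus\{a\}$. Conditioning on all
generators other than $a$, Lemma \ref{class} shows that this has probability
$O(|\Out(T)|q^{-1/2})=o(1)$. This settles case (1).

Now consider case (2). Every centralizer in $T$ has order at least a constant multiple of
$q$. So, for $i\ne j$, the element $x_i$ is almost surely not $\Aut(T)$-conjugate to
$x_j^{\pm1}$. We may therefore assume that $\varphi$ fixes every $a_j$, maps every $x_i$ to
$x_i^{\pm1}$, and inverts $x_1$. Then $\varphi$ is an involution, and by Lemma
\ref{inv-bounded}(1) we may fix its $T$-class. Let $C=\C_T(\varphi)$, and let $J$ be the number
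of elements of $T$ inverted by $\varphi$. The expected number of members of the class which
invert $x_1$ is $J/|C|$. Each further generator multiplies this by a factor, which is
\[
\text{at most }(|C|+J)/|T|\ \text{ for an $x_i$,}\qquad I(C)/I\ \text{ for an $a_j$.}
\]
There is at least one further generator. For the structure of $C$, see \cite{AS,GLS}.

If $\varphi$ is an inner, field or graph-field automorphism, then $J=O(|T|^{1/2})=O(I)$. The
product with the first factor is $O(J/|T|+1/|C|)=o(1)$, and the product with the second is
$O(I(C)/|C|)$. Now $C$ has a section $\PSL_2(q_0)$ with $q_0\ge\sqrt q$, or a cyclic quotient of
order at least $(q-1)/3$. In both cases $I(C)/|C|=o(1)$.

If $\varphi$ is a graph automorphism, then $C$ is $\Omega_n(q)$ or $\Sp_{n-1}(q)$, up to index
$O(1)$. Thus
\[
|C|\asymp q^{n(n-1)/2},\qquad J\asymp|T|/|C|,\qquad I(C)\asymp q^{(n^2-1)/4}.
\]
So $J/|C|\asymp q^{n-1}$, and the two factors are $O(q^{-n(n-1)/2})$ and $O(q^{-(n^2-1)/4})$.
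The product is $o(1)$ unless $n=3$ and the only further generator is one involution.
\end{proof}

The type excluded above is a true exception. This phenomenon is known, see \cite{BC,XZZ}, and
we include a short proof.

\begin{lemma}\label{exception}
If $T=\PSL_3^\pm(q)$ is generated by an element $x$ and an involution $a$, then some
automorphism of $T$ inverts $x$ and fixes $a$.
\end{lemma}
\begin{proof}
Lift $x$ and $a$ to generators of $G=\SL_3(q)$ or $\SU_3(q)$, with $a^2=1$. The symmetric
bilinear forms on the natural module form a space of dimension $6$. Self-adjointness of $x$
imposes at most three linear conditions. Since $a$ differs from a scalar by a map of rank $1$,
self-adjointness of $a$ imposes at most two. So both are self-adjoint for some nonzero form.
Its radical is $G$-invariant, and hence zero. The map sending a matrix to the inverse of its
adjoint inverts $x$ and $a$, and so restricts to an automorphism of $G$.
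\end{proof}

\section{Graphs arising from alternating groups}\label{sct=alt}

\begin{lemma}\label{alt}
Assume Hypothesis {\rm\ref{hypo}} with $T=\A_{m-1}$. Almost surely case {\rm(2)} of Theorem
{\rm\ref{mainth-1}} does not hold.
\end{lemma}
\begin{proof}
Suppose that it holds, and identify $T$ with a point-stabilizer in the natural action of
$\A_m$. The vertex-stabilizer $H$ in $\A_m$ is a complement to $T$, so it is regular on the $m$
points. There are at most $\exp(O(\log^3m))$ groups of order $m$ up to isomorphism
\cite{Pyber}. Hence there are at most $m!\exp(O(\log^3m))$ choices for $H$.

Fix $H$ and let $s\in S$. The arc-stabilizer $H_0=H\cap sHs^{-1}$ has index at most $d$ in $H$.
It is generated by at most $\log_2m$ elements. So there are at most $m^{2\log_2m}$ choices for
$H_0$ together with the embedding $H_0\to H$ induced by $s$. These data determine $s$ up to the
centralizer of $H_0$. As $H_0$ is semiregular with at most $d$ orbits, its centralizer has order
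at most $d!\,m^d$. Thus only $|T|^{1+o(1)}$ sets $S$ arise. The number of choices for the
generators is $|T|^kI(T)^l=|T|^{d/2+o(1)}$, and $d\ge3$.
\end{proof}

\section{The classical case}\label{sct=classical}

In this section Hypothesis \ref{hypo} holds, and $T=G/\Z(G)$, where $G$ is a quasisimple
classical group in characteristic $p$ with natural module $V$ of dimension $n\to\infty$.
Here $q$ denotes the order of the field of scalars of $V$, also in the unitary case, and all
estimates are uniform in $q$. Orthogonal groups of odd dimension in characteristic $2$ are
regarded as symplectic groups.

Let $\widehat G$ be the full isometry group of $V$, or $\GL(V)$ in the linear case. Then
$|\widehat G:G|\le q^2$. Put $V^\sharp=V^*$ in the linear case and $V^\sharp=V$ otherwise, so
that there is a nondegenerate $\widehat G$-invariant pairing $(\,,)$ between $V$ and
$V^\sharp$.

We replace each generator by a uniformly random preimage in $G$. The distribution of each
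generator is then invariant under conjugation by $\widehat G$, and each $a_j^2$ is a scalar. We
regard $S$ as an alphabet of $d$ letters. The inverse letter $\bar s$ of $s$ is $s^{-1}$ if
$s=x_i^{\pm1}$, and is $s$ if $s=a_j$. A word is \emph{reduced} if no letter is followed by
its inverse letter.

\subsection{Orbits and expansion}

\begin{lemma}\label{Witt}
Let $W\le V$ and $W^\sharp\le V^\sharp$ have dimension at most $n/4$, where $W^\sharp=W$ unless $G$
is linear. Let $H$ be the pointwise stabilizer of $W$ and $W^\sharp$ in $\widehat G$. If
$v\in V\setminus W$, then $|v^H|\ge q^{n-\dim W^\sharp-3}$. In particular, the $\widehat G$-orbit of a
linearly independent $u$-tuple, where $u\le n/4$, has size at least $q^{un-3u^2}$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the affine space of vectors having the same pairing with $W^\sharp$ as $v$. It has
$q^{n-\dim W^\sharp}$ elements. In the linear case, let $v'\in\Lambda\setminus W$, and choose a
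functional $\psi$ vanishing on $W$ with $\psi(v)=1$ and $\psi(v')\ne0$. Then
$w\mapsto w+\psi(w)(v'-v)$ lies in $H$ and sends $v$ to $v'$. In the other cases, by Witt's theorem,
$v^H$ contains every vector of $\Lambda\setminus W$ with the same norm as $v$, where the condition
on the norm is empty for symplectic groups. Choose a hyperbolic pair $e,f$ in $W^\perp$. For
$v_0\in\Lambda$ and all but one $\lambda$, some $v_0+\lambda e+\mu f$ has the required norm. So in
all cases $|v^H|\ge q^{-2}|\Lambda|-|W|\ge q^{-3}|\Lambda|$. The last assertion follows by induction
on $u$.
\end{proof}

\begin{lemma}\label{expand}
Fix $\ep>0$. Almost surely every subspace $W$ of $V$ or $V^\sharp$ with $\dim W\le n^{9/10}$ satisfies
\[
\dim\Big(W+\sum_{s\in S}Ws\Big)\ge(d-1-\ep)\dim W.
\]
\end{lemma}
\begin{proof}
By symmetry we consider $V$ only. Put $\eta=\ep/(8d)$. By Lemma \ref{inv-large}(3), we may condition
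on the $\widehat G$-class of each $a_j$, and assume that its eigenspaces have dimension at most
$(1/2+\eta)n$.

Let $U\le V$ have dimension $u\le n/4$. By Lemma \ref{Witt}, $x_i$ agrees on $U$ with a given linear map
with probability at most $q^{-un+3u^2+2}$. Next let $b$ be a given linear map from $U$ to $U$ with scalar
square. Write $a_j=h^{-1}a_0h$, with $a_0$ fixed and $h$ uniform in $\widehat G$. If $a_j|_U=b$, then
$h^{-1}|_U$ intertwines $b$ with $a_0$. Now $U$ is a direct sum of cyclic $b$-modules of dimension $1$ or
$2$, and the summands of dimension $1$ must map into eigenspaces of $a_0$. So there are at most
$q^{(1/2+\eta)un}$ intertwining maps. By Lemma \ref{Witt},
\[
\Pr(a_j|_U=b)\le q^{-(1/2-\eta)un+3u^2}.
\]

Suppose that $W$ violates the lemma. Put $W'=W+\sum_sWs$, $w=\dim W$, $w'=\dim W'$ and
$u_s=\dim(W+Ws)$. Given $w$ and $w'$, there are at most $q^{w'n+O(w^2)}$ choices for the subspaces
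$W\le W'$, the restrictions $s|_W$ and the scalars $a_j^2$. These data determine $x_i$ on
$W+Wx_i^{-1}$, and $a_j$ on the invariant subspace $W+Wa_j$. Since $u_s=u_{\bar s}$, they occur with
probability at most
\[
q^{-(1/2-\eta)n\sum_su_s+O(w^2)}.
\]
We have $w'+(d-1)w\le\sum_su_s\le2dw$ and $w'<(d-1-\ep)w$. So the total probability for the pair
$(w,w')$ is at most
\[
q^{n(w'-(d-1)w)/2+2d\eta nw+O(w^2)}\le q^{-\ep nw/4+O(w^2)}.
\]
The sum over $1\le w\le n^{9/10}$ and $w'<dw$ tends to $0$.
\end{proof}

\begin{corollary}\label{order-classical}
For fixed $m$, almost surely no product of two distinct involutions of $S$ has order at most $m$ in $T$.
\end{corollary}
\begin{proof}
Suppose that $a,b\in S$ generate a group $D$ of order at most $2m$ in $T$. Take a third letter $s\in S$
and $0\ne e\in V$. Let $W$ be spanned by the images of $e$ and $es$ under the preimage of $D$ in $G$.
Then $\dim W\le4m$, $Wa=Wb=W$ and $W\cap Ws\ne0$. Thus $W+\sum_{t\in S}Wt$ has dimension at most
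$(d-1)\dim W-1$. This violates Lemma \ref{expand} when $\ep<1/(4m)$.
\end{proof}

\subsection{Trajectories}

For nonzero $e\in V$ and $e^\sharp\in V^\sharp$, let $V_r$ and $V_r^\sharp$ be spanned by the vectors $eu$
and $e^\sharp u$ respectively, where $u$ runs over the words of length at most $r$. For $s\in S$, put
\[
W(r,s)=\begin{cases}V_r&\text{if }\bar s=s,\\ V_r+V_r\bar s&\text{if }\bar s\ne s,\end{cases}
\]
and define $W^\sharp(r,s)$ in the same way. Let
\[
R=\lfloor\tfrac45\log_{d-1}n\rfloor,\qquad m=\lceil n^{2/3}\rceil.
\]
Counting reduced words shows that $V_{R+1}$ and $V_{R+1}^\sharp$ have dimension $O(n^{4/5})$.

\begin{lemma}\label{free}
Almost surely the following holds for all nonzero $e\in V$ and $e^\sharp\in V^\sharp$. There is $r\le R$
such that, whenever $s,t\in S$ and $t\ne s,\bar s$, there are words $u_1,\ldots,u_m,v_1,\ldots,v_m$ of
length $r$ for which
\begin{itemize}
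\item[(1)] the vectors $eu_is$ are linearly independent modulo $W(r,s)$;
\item[(2)] the vectors $e^\sharp v_jt$ are linearly independent modulo $W^\sharp(r,s)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma \ref{expand} for a small $\ep=\ep(d)$. Put $n_r=\dim V_r/V_{r-1}$. We choose
recursively a set $\cB_r$ of reduced words of length $r$ such that the vectors $eu$, $u\in\cB_r$, give a basis
of $V_r/V_{r-1}$. For $r\ge1$, the $(d-1)n_r$ reduced one-letter extensions of the words in $\cB_r$ give a
spanning set of $V_{r+1}/V_r$, and we take $\cB_{r+1}$ among them. Thus $n_1\le d$ and $n_{r+1}\le(d-1)n_r$.
On the other hand, for $r\le R$, Lemma \ref{expand} gives
\[
n_{r+1}\ge(d-2-\ep)\dim V_r\ge\tfrac12(d-1-\ep)^r.
\]

Call $r$ \emph{good} if at most $n_r/10$ of the extensions are omitted from $\cB_{r+1}$. If $b$ of the integers
$1,\ldots,R$ are not good, then
\[
\tfrac12(d-1-\ep)^R\le n_{R+1}\le d(d-1)^R\Big(1-\frac1{10(d-1)}\Big)^b.
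\]
Hence $b\le R/100$ when $\ep$ is small and $n$ is large. The same applies to $V^\sharp$. So there is $r$ with
$9R/10\le r\le R$ such that $r-1$ and $r$ are good for both $V$ and $V^\sharp$. For small $\ep$ we also have
$n_r\ge n^{7/10}$.

At most $n_{r-1}$ words of $\cB_r$ end in $\bar s$, and $n_{r-1}\le n_r/1.9$ since $r-1$ is good. As $r$ is good,
at least $n_r-n_r/1.9-n_r/10>n_r/3$ words of $\cB_{r+1}$ end in $s$. If $\bar s\ne s$, then $W(r,s)/V_r$ is
spanned by the vectors of the extensions ending in $\bar s$, and all but at most $n_r/10$ of these extensions
lie in $\cB_{r+1}$. So in either case the vectors of the words of $\cB_{r+1}$ ending in $s$ have rank at least
$n_r/3-n_r/10\ge m$ modulo $W(r,s)$. This proves (1). Since $t\ne\bar s$, the same argument applies to the words
ending in $t$, and gives (2).
\end{proof}

\subsection{Unipotent subgroups}

\begin{lemma}\label{unipotent}
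Almost surely there is no $p$-subgroup $P$ of $T$ with $PS=SP$ for which some $g\in P$ and some permutation
$\sigma\ne1$ of $S$ satisfy $Psg=Ps^\sigma$ for all $s\in S$.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma \ref{free}, and suppose that $P$, $g$ and $\sigma$ exist.

{\bf Step 1}. We derive a system of equations. Since $|\Z(G)|$ is prime to $p$, we may lift $P$ to a $p$-subgroup
of $G$. It fixes nonzero vectors $e\in V$ and $e^\sharp\in V^\sharp$, and we take $e^\sharp=e$ unless $G$ is linear.
Modulo scalars we have $sg\in Ps^\sigma$ and $S^rP=PS^r$. Hence, for every word $u$ of length $r$ and every $s\in S$,
\begin{equation}\label{move}
eus\,g=\lambda\,eu's^\sigma
\end{equation}
for some word $u'$ of length $r$ and some scalar $\lambda$. The same holds with $e^\sharp$ in place of $e$.

We can choose $s,t\in S$ such that
\begin{equation}\label{letters}
t\ne s,\bar s\qquad\text{and}\qquad s\ne s^\sigma,t^\sigma.
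\end{equation}
Indeed, take $s$ moved by $\sigma$, an involution if possible. We need $t\notin\{s,\bar s,s^{\sigma^{-1}}\}$. Such a
letter exists if $d\ge4$ or $\bar s=s$. In the remaining case $S=\{s,\bar s,a\}$ and $\sigma$ fixes $a$, so $t=a$ will do.

Take $r$, $u_i$ and $v_j$ as in Lemma \ref{free}, and put $y_i=eu_is$ and $z_j=e^\sharp v_jt$. Since $g$ preserves the
pairing, \eqref{move} gives words $u_i',v_j'$ of length $r$ and scalars $\lambda_i,\mu_j$ such that
\begin{equation}\label{gram}
(y_i,z_j)=(\lambda_i\,eu_i's^\sigma,\ \mu_j\,e^\sharp v_j't^\sigma)\qquad\text{for }1\le i,j\le m.
\end{equation}
The number of choices for $e$, $e^\sharp$, $r$, the letters $s,t,s^\sigma,t^\sigma$, the $4m$ words and the $2m$ scalars
is at most
\[
q^{2n}\cdot R\cdot d^4\cdot d^{4mR}\cdot q^{2m}=q^{O(n)}.
\]
Fix one such choice satisfying \eqref{letters}. Let $\mathcal E$ be the event that \eqref{gram} and conditions (1) and (2)
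of Lemma \ref{free} hold. As $m^2\ge n^{4/3}$, it suffices to prove that $\Pr(\mathcal E)\le q^{-m^2/5}$.

{\bf Step 2}. We vary one generator. Given the generators, put $W=W(r,s)$ and $W^\sharp=W^\sharp(r,s)$, and let $H$ be the
pointwise stabilizer of $W$ and $W^\sharp$ in $\widehat G$. For $h\in H$, replace the generator underlying the letter $s$ by
its conjugate under $h$, and keep the other generators.

If $v$ and its image under $s$ or $\bar s$ both lie in $W$, then that image is unchanged by the replacement. By induction on
the length, $eu$ is unchanged for every word $u$ of length at most $r$. If $\bar s\ne s$, then $eu\bar s$ is unchanged too.
The same holds for $e^\sharp$. Consequently $W$, $W^\sharp$ and $H$ are unchanged. By \eqref{letters}, so are the vectors
$z_j$ and the right side of \eqref{gram}. Finally, $y_i$ is replaced by $y_ih$.

These replacements therefore partition the tuples of generators into classes, each of which is an orbit of its own group
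$H$. The distribution is uniform on each class, as it is invariant under conjugation of one generator. Consider a class
which meets $\mathcal E$. Then the $y_i$ are independent modulo $W$, and the $z_j$ are independent modulo $W^\sharp$. The
proportion of the class lying in $\mathcal E$ is at most the probability that a uniformly random $h\in H$ satisfies
$(y_ih,z_j)=c_{ij}$ for all $i,j$, where the $c_{ij}$ are fixed scalars.

{\bf Step 3}. We bound this probability. Let $w=\dim W^\sharp$, and reveal $y_1h,y_2h,\ldots$ in turn. Given the first
$i-1$ of them, $y_ih$ is uniform on an orbit of their pointwise stabilizer in $H$, and is not in the span of $W$ and these
vectors. By Lemma \ref{Witt}, the orbit has at least $q^{n-w-i-2}$ elements. All of them have the same pairing with
$W^\sharp$. Exactly $q^{n-w-m}$ vectors of $V$ have this pairing with $W^\sharp$ and the prescribed pairing with
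$z_1,\ldots,z_m$. So the $i$th row of equations holds with conditional probability at most $q^{i+2-m}$. Multiplying over
$i\le m/2$, we obtain
\[
\Pr(\mathcal E)\le q^{-\lfloor m/2\rfloor(m/2-2)}\le q^{-m^2/5}
\]
for large $n$, as required.
\end{proof}

\section{The proof of Theorem \ref{mainth-2}}\label{sct=final}

Under Hypothesis \ref{hypo}, the set $S$ almost surely has $d$ elements, and it is then uniform among the sets of type
$(k,l)$. Thus the number of these sets is
\begin{equation}\label{count}
(1+o(1))\,\frac{|T|^kI(T)^l}{2^k\,k!\,l!},
\end{equation}
and we may work under Hypothesis \ref{hypo}, one type at a time. By passing to subsequences, we may assume that $T$ is
alternating, or of Lie type of fixed rank, or classical of dimension tending to infinity.

By Lemma \ref{gen}, $\Ga$ is almost surely connected. We exclude the three cases of Theorem \ref{mainth-1}. Let $s,s'$ be
distinct members of $S$. If they are not both among the $a_j$, then $s's^{-1}$ is a uniformly random element or the square
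of one, and Lemma \ref{gen} applies. Otherwise Lemma \ref{order} or Corollary \ref{order-classical} applies. So case (1)
almost surely fails. Case (2) almost surely fails by Lemma \ref{alt}. Case (3) is impossible for large $T$ of fixed rank.
For classical groups of growing dimension it almost surely fails, by Lemmas \ref{permutable} and \ref{unipotent}. This
proves part (1) of Theorem \ref{mainth-2}.

A normal Cayley graph is a GRR exactly when $\Aut(T,S)=1$. If the rank tends to infinity, this holds almost surely by Lemma
\ref{aut-large}. Let the rank be fixed. If $T$ is not $\PSL_n^\pm(q)$ with $n$ odd, then by \eqref{count} and Lemma
\ref{inv-bounded}(2) almost all inverse-closed $d$-subsets have type $(0,d)$, and Lemma \ref{aut-bounded}(1) applies. For
the remaining groups, Lemma \ref{aut-bounded}(2) covers every type unless $n=d=3$. This proves part (2).

Finally, let $d=3$ and $T=\PSL_3^\pm(q)$. Then $I(T)\sim q^4$ and $|T|\sim q^8/\delta$. By \eqref{count}, there are
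asymptotically $q^{12}/6$ sets of type $(0,3)$ and $q^{12}/(2\delta)$ sets of type $(1,1)$. Almost all of the former give
GRRs, by Lemma \ref{aut-bounded}(1). Almost none of the latter do, by Lemma \ref{exception}. The proportion of GRRs is
therefore $\delta/(\delta+3)+o(1)$, which proves part (3). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from parts (2) and (3) of Theorem \ref{mainth-2}. If $S$ generates $T$, then
$|\Aut(T,S)|\le d!$. So each isomorphism class of connected Cayley graphs of valency $d$ accounts for at least
$|\Aut(T)|/d!$ sets $S$. By Theorem \ref{mainth-2}(2), the number of classes which are not GRRs is $o(N/|\Aut(T)|)$. An
isomorphism between two GRRs of $T$ normalizes $T$, so after a translation it is an automorphism of $T$. Hence each class
of GRRs accounts for exactly $|\Aut(T)|$ sets, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

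\bibitem{AS} M. Aschbacher and G.M. Seitz, Involutions in Chevalley groups over fields of even order,
{\em Nagoya Math. J.} {\bf 63} (1976), 1--91.

\bibitem{BG} L. Babai and C.D. Godsil, On the automorphism groups of almost all Cayley graphs,
{\em European J. Combin.} {\bf 3} (1982), 9--15.

\bibitem{BC} A. Breda d'Azevedo and D.A. Catalano, Strong map symmetry of $\mathrm{SL}(3,K)$ and
$\mathrm{PSL}(3,K)$ for every finite field $K$, {\em J. Algebra Appl.} {\bf 20} (2021).

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups,
{\em Geom. Funct. Anal.} {\bf 21} (2011), 774--819.

\bibitem{DLY} F. Deng, J.J. Li and H. Yu, Prime-valent symmetric Cayley graphs of characteristically
simple groups, arXiv:2609.27582.

\bibitem{Dixon} J.D. Dixon, The probability of generating the symmetric group,
{\em Math. Z.} {\bf 110} (1969), 199--205.

\bibitem{DM} J.D. Dixon and B. Mortimer, {\em Permutation Groups}, Springer, New York, 1996.

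\bibitem{DPSS} J.D. Dixon, L. Pyber, \'A. Seress and A. Shalev, Residual properties of free groups and
probabilistic methods, {\em J. Reine Angew. Math.} {\bf 556} (2003), 159--172.

\bibitem{EJ} S. Eberhard and U. Jezernik, Babai's conjecture for high-rank classical groups with random
generators, {\em Invent. Math.} {\bf 227} (2022), 149--210.

\bibitem{FLWX} X.G. Fang, C.H. Li, J. Wang and M.Y. Xu, On cubic Cayley graphs of finite simple groups,
{\em Discrete Math.} {\bf 244} (2002), 67--75.

\bibitem{FMW} X.G. Fang, X.S. Ma and J. Wang, On locally primitive Cayley graphs of finite simple groups,
{\em J. Combin. Theory Ser. A} {\bf 118} (2011), 1039--1051.

\bibitem{FPW} X.G. Fang, C.E. Praeger and J. Wang, On the automorphism groups of Cayley graphs of finite
simple groups, {\em J. London Math. Soc.} (2) {\bf 66} (2002), 563--578.

\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite
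Chevalley groups with applications to derangements, {\em Trans. Amer. Math. Soc.} {\bf 364} (2012), 3023--3070.

\bibitem{Gallagher} P.X. Gallagher, The number of conjugacy classes in a finite group,
{\em Math. Z.} {\bf 118} (1970), 175--179.

\bibitem{Godsil} C.D. Godsil, On the full automorphism group of a graph,
{\em Combinatorica} {\bf 1} (1981), 243--256.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\em The Classification of the Finite Simple Groups,
Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{KLu} W.M. Kantor and A. Lubotzky, The probability of generating a finite classical group,
{\em Geom. Dedicata} {\bf 36} (1990), 67--87.

\bibitem{KL} P. Kleidman and M. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups},
Cambridge University Press, 1990.

\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields,
{\em Amer. J. Math.} {\bf 76} (1954), 819--827.

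\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, Fixed point ratios in actions of finite exceptional
groups of Lie type, {\em Pacific J. Math.} {\bf 205} (2002), 393--464.

\bibitem{LL} J.J. Li and Z.P. Lu, Symmetric graphs of prime valency with a transitive simple group,
arXiv:2103.16870.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups
and their automorphism groups, {\em Mem. Amer. Math. Soc.} {\bf 86} (1990), no. 432.

\bibitem{LS95} M.W. Liebeck and A. Shalev, The probability of generating a finite simple group,
{\em Geom. Dedicata} {\bf 56} (1995), 103--113.

\bibitem{LS96a} M.W. Liebeck and A. Shalev, Classical groups, probabilistic methods, and the
$(2,3)$-generation problem, {\em Ann. of Math.} (2) {\bf 144} (1996), 77--125.

\bibitem{LS96b} M.W. Liebeck and A. Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor
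and Lubotzky, {\em J. Algebra} {\bf 184} (1996), 31--57.

\bibitem{MS} J. Morris and P. Spiga, Asymptotic enumeration of Cayley digraphs,
{\em Israel J. Math.} {\bf 242} (2021), 401--459.

\bibitem{PPSS} C.E. Praeger, L. Pyber, P. Spiga and E. Szab\'o, Graphs with automorphism groups admitting
composition factors of bounded rank, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 2307--2318.

\bibitem{Pyber} L. Pyber, Enumerating finite groups of given order,
{\em Ann. of Math.} (2) {\bf 137} (1993), 203--220.

\bibitem{PS} L. Pyber and E. Szab\'o, Growth in finite simple groups of Lie type,
{\em J. Amer. Math. Soc.} {\bf 29} (2016), 95--146.

\bibitem{Spiga} P. Spiga, Cubic graphical regular representations of finite non-abelian simple groups,
{\em Comm. Algebra} {\bf 46} (2018), 2440--2450.

\bibitem{Stormer} C. St{\o}rmer, Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs
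applications, {\em Skrifter Videnskabs-selskabet (Christiania), Mat.-Naturv. Kl.} {\bf I} (1897), no. 2.

\bibitem{Xia} B. Xia, On cubic graphical regular representations of finite simple groups,
{\em J. Combin. Theory Ser. B} {\bf 141} (2020), 1--30.

\bibitem{XZ} B. Xia and S. Zheng, Asymptotic enumeration of graphical regular representations,
{\em Proc. Lond. Math. Soc.} (3) {\bf 127} (2023), 1424--1450.

\bibitem{XZZ} B. Xia, S. Zheng and S. Zhou, Cubic graphical regular representations of some classical simple
groups, {\em J. Algebra} {\bf 612} (2022), 256--280.

\bibitem{Xu} M.Y. Xu, Automorphism groups and isomorphisms of Cayley digraphs,
{\em Discrete Math.} {\bf 182} (1998), 309--319.

\bibitem{ZFYW} X. Zhang, Y.-Q. Feng, F.-G. Yin and H. Wang, Symmetric Cayley graphs on non-abelian simple
groups of valency $7$, arXiv:2409.19225.

\end{thebibliography}

\end{document}
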